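\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\large \bf Sharp Dimension Law for Fokker-Planck Equations\\ in Fractal Media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Chapman-Kolmogorov equation for a medium with an arbitrary mass distribution in $\R^n$. No continuous model of the medium is used, and the Kolmogorov conditions are replaced by finiteness of the drift. We prove that the mass dimension $D$ and the directional walk dimensions $d_1\ge\dots\ge d_n$ obey $\sum_j(d_j-1)_+\le D$. Apart from $d_1\le2$, this is the only restriction on the exponents that exceed one: every admissible list is realized by an explicit equation of Fokker-Planck-Zaslavsky type. For a Fokker-Planck equation with a diffusion matrix of rank $k$ in a medium of dimension $k+\gamma$, $0\le\gamma<1$, the transverse displacement in time $h$ is at most of order $h^{1/(1+\gamma)}$. This exponent is optimal.
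\end{abstract}

\vskip 5mm

{\bf
A particle confined to a fractal has little room to move. Kinetic equations for fractal media usually account for this by replacing the medium with a smooth model and postulating how small displacements scale with time. Here the medium is kept as it is, and the possible scalings are derived. If the drift is finite, each direction in which the particle covers a distance $h^{1/d}$ in a short time $h$ uses up $d-1$ units of mass dimension. Ordinary diffusion costs one unit, motion with finite velocity costs nothing, and fractional kinetics costs a fraction. The total cannot exceed the mass dimension, and every admissible way of sharing it among the directions occurs in some medium.
}

\section{Introduction}

Tarasov \cite{T05,T07} obtained a Fokker-Planck equation for a fractal medium on the line from the Chapman-Kolmogorov equation. He replaced the medium by the continuous distribution $|x|^{\alpha-1}dx/\Gamma(\alpha)$ and assumed the Kolmogorov conditions for all moments in the coordinate $\mathrm{sgn}(x)|x|^\alpha$. Related equations were derived with local fractional derivatives \cite{KG} and on fractal curves \cite{SPG}. Fractional scaling of the moments leads to Zaslavsky's equation \cite{Zas}. In these derivations the scaling of a small displacement is an input.

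Which scalings can a medium of mass dimension $D$ actually carry? The general results known to us concern the number of diffusive directions. A nondegenerate diffusion matrix forces an absolutely continuous occupation measure \cite{Kr,BKR}. Theorem 1.3 of Ref.~\cite{ADHR} implies that a diffusion matrix of rank $k$ cannot be carried by a set of dimension less than $k$. For symmetric diffusions, the corresponding integer is the martingale dimension, which is studied in Refs.~\cite{Hino,EM,CM}. Noninteger exponents are known for particular classes of processes. For example, the gap diffusion on a self-similar Cantor set of dimension $D$ has walk dimension $1+D$ \cite{Fu,KNSW}, and the same number bounds the walk dimension of a simple random walk in the graph distance \cite{Ba}. For jump processes, estimates of Krylov's type have been proved for special kernels \cite{GS}.

In this paper we answer the question for all solutions of the Chapman-Kolmogorov equation with finite drift. Suppose that the $j$th principal width of the displacement in a short time $h$ is of order $h^{1/d_j}$. We prove that
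\be \label{law}
\sum_{j=1}^n (d_j-1)_+\le D
\ee
almost everywhere, where $u_+=\max(u,0)$, and that the inequality is sharp for every list of exponents in $(1,2]$. The process may jump, it may be irreversible and inhomogeneous in time, and its principal directions may vary arbitrarily with the point and the scale. The medium need not be self-similar. The rank bound $k\le D$ is the case $d_1=\dots=d_k=2$. Equation (\ref{law}) shows what the remaining part $D-k$ of the dimension controls. To our knowledge, Eq.~(\ref{law}), its quantitative form (\ref{main}), and the transverse bound (\ref{trans}) are new.

The proof uses convex test functions with a prescribed Monge-Amp\`ere measure. This idea is due to Aleksandrov and Krylov \cite{Kr}; see Ref.~\cite{KT} for difference operators and Ref.~\cite{Se} for a version based on optimal transport. We combine it with the zonoids \cite{KM} of the displacements and with an iteration over several time scales. Counting dimension one direction at a time is familiar from the work of Ledrappier and Young \cite{LY}.

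In Sec.~2, the medium and the drift condition are described. In Sec.~3, we recall how a Fokker-Planck equation arises in this generality. In Sec.~4, the walk dimensions are defined and the average displacements are studied. In Sec.~5, we derive the main estimate for the mass of a ball. In Sec.~6, we obtain Eq.~(\ref{law}) and its special cases. In Sec.~7, equations that realize all admissible exponents are constructed.

\section{Fractal Media and Chapman-Kolmogorov Equation}

A medium is a locally finite Borel measure $\mu$ on $\R^n$. Its mass dimension at $x$ is
\be \label{D}
D(x)=\liminf_{r\to0}\frac{\ln\mu(B(x,r))}{\ln r},
\ee
where $B(x,r)$ is the ball of radius $r$ about $x$. If $\mu(B(x,r))\asymp r^D$, that is, if the ratio of the two sides stays between positive constants, then $D(x)=D$.

Let $W(dy,t|x,s)$, $0\le s\le t\le1$, be jointly measurable transition probabilities on the support of $\mu$. We assume that they have finite first moments, reduce to $\delta_x$ at $t=s$, and satisfy
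\be \label{CK}
W(dz,t|x,s)=\int W(dz,t|y,u)\,W(dy,u|x,s),\qquad s\le u\le t .
\ee
Fix an initial distribution and denote the resulting Markov process by $X_t$. The symbol $\E_s$ means the average with respect to $W$ for a given $X_s$.

We say that the drift is finite if there is a finite Borel function $g\ge0$ such that, for all $s\le t$ and all values of $X_s$,
\be \label{drift}
|\E_s(X_t-X_s)|\le g(X_s,s)-\E_s\,g(X_t,t),
\ee
and if
\[ L=\E\,g(X_0,0)+\E|X_1-X_0|<\infty . \]
This is assumed throughout. If the left side of Eq.~(\ref{drift}) is at most $A(t-s)$, we can take $g=A(1-t)$. For an It\^o diffusion with integrable drift $a$, we can take $g=\E_s\int_s^1|a|\,du$. No condition is placed on the second or higher moments.

It is convenient to keep $X_t$ and $g(x,t)$ constant in $t$ for $t\ge1$. With $\Lambda_t=t-g(X_t,t)$, Eq.~(\ref{drift}) becomes
\be \label{Lam}
|\E_s(X_t-X_s)|+(t-s)\le \E_s(\Lambda_t-\Lambda_s),\qquad 0\le s\le t<\infty .
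\ee
Let $T$ be uniform on $[0,1]$ and independent of the process, and let $\rho$ be the law of $(X_T,T)$. The words ``almost everywhere'' and ``in probability'' refer to $\rho$.

\section{Fokker-Planck Equation for an Arbitrary Medium}

A standard compactness argument connects this setting with that of Ref.~\cite{T05}. Put $\Delta=X_{t+h}-X_t$ and $\mathbf a_h=h^{-1}(\E_t\Delta)\rho$. Define a nonnegative matrix measure $\mathbf b_h$ by
\[ \int f\,d\mathbf b_h=\frac2h\int_0^1dt\;\E\int_0^1(1-u)f(X_t+u\Delta,t)\,\Delta\otimes\Delta\,du . \]
Taylor's formula with integral remainder gives
\be \label{Tay}
\frac1h\int_0^1\E\,[f(X_{t+h},t)-f(X_t,t)]\,dt=\int\nabla f\cdot d\mathbf a_h+\frac12\int\nabla^2f:d\mathbf b_h .
\ee
By Eq.~(\ref{drift}), the total variation of $\mathbf a_h$ is at most $L$. For $f=\sqrt{1+|x|^2}$, the left side of Eq.~(\ref{Tay}) is at most $\sup_t\E|X_1-X_t|\le2L$. Since this $f$ has a positive definite Hessian, the measures $\mathbf b_h$ are locally bounded. Let $\mathbf a$ and $\mathbf b$ be weak limits along a sequence $h\to0$. For smooth $f$ with compact support in $\R^n\times(0,1)$, the left side of Eq.~(\ref{Tay}) tends to $-\int\partial_tf\,d\rho$. Hence
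\be \label{FP}
\partial_t\rho+\sum_i\partial_i\mathbf a^i-\frac12\sum_{i,j}\partial_i\partial_j\mathbf b^{ij}=0 .
\ee

If the Kolmogorov limits $\E_t\Delta/h\to a$, $\E_t(\Delta\otimes\Delta)/h\to b$, and $\E_t|\Delta|^3/h\to0$ hold in $L^1(\rho)$, then $\mathbf a=a\rho$ and $\mathbf b=b\rho$. For $n=1$ and the coordinate $\mathrm{sgn}(x)|x|^\alpha$, this is the equation of Ref.~\cite{T05}. In general $\mathbf b$ also charges the pores across which the particle jumps. Equation (\ref{FP}) thus has the same form for every medium. The mass dimension appears in the size of the displacements, to which we now turn.

\section{Average Displacements}

The $j$th width of the displacement is its mean distance from the best fitting plane of dimension $j-1$:
\be \label{ell}
\ell_j(x,t,h)=\inf_\Pi\int \mathrm{dist}(y,\Pi)\,W(dy,t+h|x,t).
\ee
The infimum is over the $(j-1)$-dimensional planes through $x$. Thus $\ell_1$ is the mean displacement, and $\ell_1\ge\dots\ge\ell_n$. The directional walk dimensions are
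\be \label{dj}
d_j(x,t)=\sup\{d>0:\ \ell_j(x,t,h)\ge h^{1/d}\ \mbox{for all small } h\},
\ee
with $d_j=0$ if the set is empty. These are short-time exponents, so a larger $d_j$ means a larger displacement.

We describe the displacements by convex bodies. In this section and the next, the positive constants $C$ and $c$ depend only on $n$ and $L$. The volume of a body $Z$ is $|Z|$, its polar body is $Z^\circ$, and the total mass of a measure $\nu$ is $|\nu|$. Consider the norms
\be \label{N}
N_{t,h}(\xi)=\E_t|\xi\cdot(X_{t+h}-X_t)|+|\xi|\,\E_t(\Lambda_{t+h}-\Lambda_t),
\qquad
\widehat N_{t,h}=\sum_{i=0}^\infty4^{-i}N_{t,2^ih}.
\ee
They are the support functions of symmetric convex bodies $Y_{t,h}$ and $Z_{t,h}=\sum_i4^{-i}Y_{t,2^ih}$, which depend on $X_t$. The series converges because $N_{t,h}$ grows linearly for $h\ge1$. It is introduced to ensure that $\widehat N_{t,2h}\le4\widehat N_{t,h}$.

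For $u\le h$, Eq.~(\ref{Lam}) gives
\[ |\xi\cdot(X_{s+u}-X_s)|\le \E_{s+u}|\xi\cdot(X_{s+h}-X_s)|+|\xi|\,\E_{s+u}(\Lambda_{s+h}-\Lambda_{s+u}). \]
Averaging, we find $N_{s,u}\le N_{s,h}$, so the bodies increase with $h$. The body $Z_{t,h}$ contains $B(0,h)$, and the outer radius of $Z_{0,1}$ has mean at most $2+2L$.

Let $s\le t\le s+h$ and $u\ge h$. The triangle inequality gives $\E_sN_{t,u}\le N_{s,t-s+u}+N_{s,t-s}\le2N_{s,2u}$. Therefore $\E_s\widehat N_{t,h}\le8\widehat N_{s,h}$. Let $\|\cdot\|$ be the norm with unit ball $Z_{s,h}$. An Auerbach basis for this norm provides vectors $\xi_1,\dots,\xi_n$ with
\be \label{Au}
\widehat N_{s,h}(\xi_l)=1,\qquad \|z\|\le\sum_{l=1}^n|\xi_l\cdot z| .
\ee
If $R(s,t)$ is the least $R\ge1$ for which $Z_{t,h}\subset RZ_{s,h}$, it follows that
\be \label{R}
\E_s\|X_t-X_s\|\le n,\qquad \E_sR(s,t)\le1+8n .
\ee

So the body is unlikely to grow much in time $h$. Let us show that it is also unlikely to shrink. Suppose that $1/h$ is an integer, and put $s=h\lfloor T/h\rfloor$ and $v(t)=\ln|Z_{t,h}|$. The quantity
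\[ \delta=\ln\frac{|R(s,T)Z_{s,h}|}{|Z_{T,h}|} \]
is nonnegative. Since $v(s+h)\le v(T)+n\ln R(T,s+h)$, we have
\[ \delta\le n\ln R(s,T)+n\ln R(T,s+h)+v(s)-v(s+h). \]
The time $s$ is uniform on $\{0,h,\dots,1-h\}$, so the last difference telescopes on averaging:
\be \label{del}
\E\,\delta\le2n\ln(1+8n)+h\,\E\,[v(0)-v(1)]\le C+nh\ln\frac{2+2L}{h}\le C .
\ee

Now let $Z'\subset Z''$ be any symmetric convex bodies, with widths $\omega'$ and $\omega''$ in some direction. Let $A$ be the area of the central section of $Z''$ orthogonal to that direction. This is the largest of the parallel sections, so $|Z'|\le A\omega'$. The two cones over it give $|Z''|\ge A\omega''/n$. Hence $Z''\subset n(|Z''|/|Z'|)Z'$. In our case this shows that $Z_{s,h}\subset ne^\delta Z_{T,h}$.

We apply Markov's inequality to Eqs.~(\ref{R}) and (\ref{del}). For every $K\ge2$, outside an event of probability at most $C/\ln K$, we obtain
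\be \label{pers}
X_T-X_s\in KZ_{s,h},\qquad K^{-1}Z_{s,h}\subset Z_{T,h}\subset KZ_{s,h}.
\ee

\section{Mass Estimate from Chapman-Kolmogorov Equation}

We first compare two time scales $0<h\le H$. Fix a time $s$, a value of $X_s$, a projection $\pi:\R^n\to\R^j$ onto $j$ of the coordinates, and a probability measure $\sigma$ on $\R^j$. Let $Q=(\pi Z_{s,H})^\circ$.

By the theorem of Brenier and McCann \cite{Mc}, an absolutely continuous probability measure can be mapped to any probability measure by the gradient of a convex function. Let $\nabla\psi$ map the uniform distribution on $Q$ to $\sigma$, and put
\[ \varphi(y)=\sup_{p\in Q}\,[p\cdot y-\psi(p)] . \]
This function is finite and convex. For Lebesgue almost every $p\in Q$, the vector $p$ is a subgradient of $\varphi$ at $\nabla\psi(p)$. Consequently,
\be \label{MA}
|\partial\varphi(V)|\ge|Q|\,\sigma(V)
\ee
for every compact $V$, where $\partial\varphi(V)$ is the set of subgradients at points of $V$.

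Let $\|\cdot\|$ now have unit ball $Z_{s,H}$, and let $1/\kappa$ be the inner radius of this body. The function $\Phi=\varphi\circ\pi$ has Lipschitz constant at most $1$ for $\|\cdot\|$ and at most $\kappa$ for the Euclidean norm. Define
\[ S_t=\Phi(X_t)+3\kappa\Lambda_t,\qquad e_t=\sum_{i=0}^\infty4^{-i}\,\E_t(S_{t+2^ih}-S_t). \]
For $t\ge s$, choose $p\in\partial\varphi(\pi X_t)$ and set
\[ J(z)=\Phi(X_t+z)-\Phi(X_t)-p\cdot\pi z . \]
The function $J$ is convex, nonnegative, and $2\kappa$-Lipschitz, and $J(0)=0$.

Let us bound $J$ on the bodies of Sec.~4. Write $\Delta=X_{t+u}-X_t$ and $\lambda=\E_t(\Lambda_{t+u}-\Lambda_t)$. Comparison of support functions shows that $Y_{t,u}$ is the sum of the closed ball of radius $\lambda$ and the zonoid $\{\E_t(\vartheta\Delta):|\vartheta|\le1\}$, where $\vartheta$ is a random variable. Put $\chi=(1+\vartheta)/2$ and use $|\E_t\Delta|\le\lambda$. Then every $z\in\frac12Y_{t,u}$ has the form $\E_t(\chi\Delta)+z'$, with $0\le\chi\le1$ and $|z'|\le\lambda$. By Jensen's inequality,
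\be \label{Jen}
0\le J(z)\le\E_tJ(\Delta)+2\kappa\lambda\le\E_t(S_{t+u}-S_t).
\ee
The body $\frac38Z_{t,h}$ is the convex combination of the bodies $\frac12Y_{t,2^ih}$ with weights $\frac34\,4^{-i}$. Hence $J\le e_t$ on $\frac13Z_{t,h}$.

If $z_0,z\in\frac16Z_{t,h}$ and $p'\in\partial\varphi(\pi X_t+\pi z_0)$, then
\[ (p'-p)\cdot\pi z\le J(z_0+z)-J(z_0)\le e_t . \]
Thus $p'-p\in6e_t(\pi Z_{t,h})^\circ$. By John's ellipsoid theorem, $c\le|Z||Z^\circ|\le C$ for every symmetric convex body in $\R^j$. Equation (\ref{MA}) therefore gives
\be \label{Al}
\sigma\bigl(\pi X_t+\tfrac16\pi Z_{t,h}\bigr)\le C\,e_t^{\,j}\,\frac{|\pi Z_{s,H}|}{|\pi Z_{t,h}|}.
\ee

It remains to average $e_t$. By Eq.~(\ref{Jen}), the function $F(u)=\E_s(S_{s+u}-S_s)$ is nonnegative and nondecreasing. Equation (\ref{Au}), with $H$ in place of $h$, and Eq.~(\ref{N}) give
\[ \sum_i4^{-i}\E_s\|X_{s+2^iH}-X_s\|\le n,\qquad \kappa\sum_i4^{-i}\E_s(\Lambda_{s+2^iH}-\Lambda_s)\le1 . \]
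Hence $\sum_i4^{-i}F(2^iH)\le n+3$. Using Eq.~(\ref{CK}) and the monotonicity of $F$, we get
\begin{align*}
\int_s^{s+H}\E_se_t\,dt&=\sum_i4^{-i}\int_0^H[F(u+2^ih)-F(u)]\,du\\
&\le\sum_i4^{-i}\min(2^ih,H)\,F(H+2^ih).
\end{align*}
The terms with $2^ih\le H$ contribute at most $2hF(2H)$. If $i_0$ is the first remaining index, then $H<2^{i_0}h\le2H$, and the other terms contribute at most
\[ 4^{-i_0}H\sum_{l\ge0}4^{-l}F(2^{l+2}H)\le16(n+3)h . \]
So for $t$ uniform on $[s,s+H]$, the mean of $e_t$ is at most $Ch/H$. By Markov's inequality and Eq.~(\ref{Al}), for any fixed finite measure $\sigma$ we have
\be \label{step}
\sigma\bigl(\pi X_t+\tfrac16\pi Z_{t,h}\bigr)\le|\sigma|\Bigl(\frac{Kh}{H}\Bigr)^j\frac{|\pi Z_{s,H}|}{|\pi Z_{t,h}|}
\ee
outside an event of probability at most $C/K$.

We now use Eq.~(\ref{step}) in dimensions $m,m-1,\dots,1$, on shorter and shorter time intervals. Let $\nu$ be a finite measure on $\R^n$, and let $m\le n$, $r>0$, and $0<h_1\le\dots\le h_m\le1$. We are interested in the event
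\be \label{ev}
\ell_j(X_T,T,h_j)\ge r,\qquad j=1,\dots,m .
\ee
Round each $h_j$ up to a power of two, denoted by $H_j$, and put $H_{m+1}=1$. Define
\[ t_j=H_j\lfloor T/H_j\rfloor,\qquad Z_j=Z_{t_j,H_j},\qquad Z_j'=Z_{T,H_j}. \]

Fix coordinate projections $\pi_j:\R^n\to\R^j$ for $j\le m$. Starting from $\nu_{m+1}=\nu$, let $\sigma_j$ be the image of $\nu_{j+1}$ under $\pi_j$, and define
\be \label{nu}
\nu_j(dy)=\frac{\mathbf 1\{\pi_j(y-X_{t_j})\in2K\pi_jZ_j\}}{\sigma_j\bigl(\pi_jy+(12K)^{-1}\pi_jZ_j\bigr)}\;\nu_{j+1}(dy).
\ee
The denominator is positive for $\nu_{j+1}$-almost every $y$. The set $\pi_jX_{t_j}+2K\pi_jZ_j$ is covered by at most $CK^{2j}$ translates of $(24K)^{-1}\pi_jZ_j$. On each translate, the denominator is at least the $\sigma_j$-mass of that translate. Therefore
\be \label{numass}
|\nu_j|\le CK^{2j}.
\ee

The measure $\nu_{j+1}$ is determined by $t_{j+1}$ and the motion up to that time. Given these data, $T$ is uniform on $[t_{j+1},t_{j+1}+H_{j+1}]$. So Eq.~(\ref{step}) applies to $\sigma_j$ and gives
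\be \label{beta}
\sigma_j\bigl(\pi_jX_T+\tfrac16\pi_jZ_j'\bigr)\le\beta_j|\nu_{j+1}|,
\qquad
\beta_j=\Bigl(\frac{KH_j}{H_{j+1}}\Bigr)^j\frac{|\pi_jZ_{j+1}|}{|\pi_jZ_j'|}.
\ee
There are finitely many sequences $(\pi_1,\dots,\pi_m)$. After discarding an event of probability at most $C/\ln K$, we may assume that Eq.~(\ref{beta}) holds for all of them, that Eq.~(\ref{pers}) holds for each $h=H_j$, and that $Z_{m+1}\subset B(0,K)$.

Suppose that Eq.~(\ref{ev}) holds as well, and let us choose the projections. By John's theorem, $Z_j'$ lies between a centered ellipsoid and its dilate by $\sqrt n$. Let $q_1\ge\dots\ge q_n$ be the semiaxes of this ellipsoid. Using the plane of the first $j-1$ axes in Eq.~(\ref{ell}), we find $r\le n^{3/2}q_j$. By the Cauchy-Binet formula, some coordinate projection $\pi_j$ of the ellipsoid has volume at least $cq_1\cdots q_j$. The semiaxes of this projection do not exceed $q_1,\dots,q_j$, respectively, so the smallest is at least $cq_j$. Every $(j-1)$-dimensional projection of $Z_j'$ has volume at most $Cq_1\cdots q_{j-1}$. With this choice of $\pi_j$ for each $j$, we have
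\be \label{proj}
\pi_jB(0,cr)\subset\tfrac1{12}\pi_jZ_j',\qquad
\frac{|\pi_{j-1}Z_j|}{|\pi_jZ_j'|}\le\frac{CK^{j-1}}{r},
\ee
where $|\pi_0Z_1|=1$ and $c\le1$.

Let $V=B(X_T,cr)$ and $y\in V$. By Eqs.~(\ref{pers}) and (\ref{proj}), the indicator in Eq.~(\ref{nu}) equals one, and the set in the denominator lies in $\pi_jX_T+\frac16\pi_jZ_j'$. Thus
\[ \nu_{j+1}(V)\le\beta_j\,|\nu_{j+1}|\,\nu_j(V). \]
We iterate this inequality and use $\nu_1(V)\le|\nu_1|$. The product of the coefficients is
\[ \prod_{j=1}^m\beta_j=K^{m(m+1)/2}\,|\pi_mZ_{m+1}|\prod_{j=1}^mH_j\frac{|\pi_{j-1}Z_j|}{|\pi_jZ_j'|}. \]
Equations (\ref{numass}) and (\ref{proj}) now give
\[ \nu(B(X_T,cr))\le CK^C|\nu|\prod_{j=1}^m\frac{h_j}{r}. \]

To remove the factor $c$ from the radius, we apply this bound to the convolution of $\nu$ with the uniform distribution on $B(0,2r)$. The convolution gives the ball $B(x,cr)$ a mass of at least $(c/2)^n\nu(B(x,r))$. Finally, renaming $CK^C$ as $K$ changes only the constant in $C/\ln K$. We have proved the main estimate.

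\emph{For every nonzero finite measure $\nu$ on $\R^n$, and all $m\le n$, $r>0$, $K\ge2$, and $0<h_1\le\dots\le h_m\le1$,}
\be \label{main}
\PP\Bigl\{\min_{j\le m}\ell_j(X_T,T,h_j)\ge r\ \mbox{ and }\ \nu(B(X_T,r))\ge K|\nu|\prod_{j=1}^m\frac{h_j}{r}\Bigr\}\le\frac{C(n,L)}{\ln K}.
\ee

\section{Dimension Law}

Fix $m\le n$ and rational numbers $\varepsilon>0$ and $p_1\ge\dots\ge p_m>1$. We use Eq.~(\ref{main}) with
\[ r=r_i=\exp[-(1+\varepsilon)^i],\qquad h_j=r_i^{p_j},\qquad K=r_i^{-\varepsilon}. \]
The probabilities are summable in $i$. By the Borel-Cantelli lemma, for almost every $(x,t)$ at which $d_j>p_j$ for all $j\le m$, we have
\[ \nu(B(x,r_i))\le|\nu|\,r_i^{\sum_j(p_j-1)-\varepsilon} \]
for all large $i$. Since $r_{i+1}=r_i^{1+\varepsilon}$ and the mass increases with the radius, the dimension (\ref{D}) of $\nu$ at $x$ is at least $[\sum_j(p_j-1)-\varepsilon]/(1+\varepsilon)$. We take for $\nu$ the restrictions of $\mu$ to the balls $B(0,l)$, $l=1,2,\dots$, and let $m$, $\varepsilon$, and $p_j$ run through their countably many values. This proves Eq.~(\ref{law}).

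Equation (\ref{step}) also gives the diffusive bound $d_1\le2$. Take $j=1$, $s=0$, $H=1$, $h=2^{-i}$, and $K=h^{-\varepsilon}$, and let $\sigma$ have a continuous positive density. The Borel-Cantelli lemma shows that, almost surely, $|\pi Z_{T,h}|=O(h^{(1-\varepsilon)/2})$ for each coordinate $\pi$. The bodies increase with $h$, so $\ell_1$ obeys the same bound for all small $h$. We arrive at the dimension law.

\emph{For every medium and every solution of the Chapman-Kolmogorov equation with finite drift,}
\be \label{law2}
d_1(x,t)\le2,\qquad \sum_{j=1}^n\bigl(d_j(x,t)-1\bigr)_+\le D(x)
\ee
\emph{almost everywhere.}

We discuss three special cases.

(1) If the process spreads with the same exponent $d$ in all directions, then
\be \label{iso}
d\le1+D/n .
\ee
In particular, a jump process whose widths are all of order $h^{1/d}$, $1<d<2$, needs a medium of dimension at least $n(d-1)$, whatever its jump kernel may be.

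(2) Suppose that the second Kolmogorov limit exists on a Borel set $G$ with $\rho(G)>0$. More precisely, let $\Delta=X_{t+h}-X_t$ and assume that, on $G$ and in probability as $h\to0$,
\be \label{Kol}
h^{-1}\E_t(\Delta\otimes\Delta)\to b,\qquad \mathrm{rank}\,b\ge k,\qquad \E_t|\Delta|^4=O(h^2).
\ee
The two moment conditions hold for It\^o diffusions with bounded measurable coefficients. Assume also that the medium satisfies
\be \label{low}
\liminf_{r\to0}r^{-D}\mu(B(x,r))>0\quad\mbox{on } G
\ee
for a number $D\ge0$. By restricting to large balls, we may suppose that $\mu$ is finite.

Every plane of dimension $k-1$ has a unit normal $\xi$ in the span of the first $k$ eigenvectors of $b$. H\"older's inequality gives
\[ \E_t|\xi\cdot\Delta|\ge(\E_t|\xi\cdot\Delta|^2)^{3/2}\,(\E_t|\Delta|^4)^{-1/2}. \]
Hence $\ell_k/\sqrt h$ is bounded away from zero in probability on $G$. Given $\eta>0$, we can therefore choose $c_\eta>0$ so that, for each small $r$, the inequalities
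\[ \ell_j\bigl(x,t,(r/c_\eta)^2\bigr)\ge r\quad(j\le k),\qquad \mu(B(x,r))\ge c_\eta r^D \]
hold on $G$ outside a set of probability at most $\eta$. Put $h_1=\dots=h_k=(r/c_\eta)^2$. If $D<k$, Eq.~(\ref{main}) with $m=k$ and $r\to0$ gives $\rho(G)\le\eta$, which is impossible for small $\eta$. This recovers the known bound $k\le D$.

Now let $k<n$ and $D=k+\gamma$, where $0\le\gamma<1$. Take $m=k+1$, $h_{k+1}=h$, and $r=Rh^{1/(1+\gamma)}$. For small $h$ we have $(r/c_\eta)^2\le h$, and
\[ \prod_{j=1}^{k+1}\frac{h_j}{r}=c_\eta^{-2k}R^{-1-\gamma}r^D . \]
We apply Eq.~(\ref{main}) with $K=c_\eta^{2k+1}R^{1+\gamma}/|\mu|$ and $R$ large. The part of $G$ where $\ell_{k+1}(x,t,h)\ge r$ has probability at most $\eta+C/\ln K$. Since $\eta$ is arbitrary, we obtain the transverse bound.

\emph{Under conditions (\ref{Kol}) and (\ref{low}), with $k<n$ and $D=k+\gamma<k+1$,}
\be \label{trans}
\lim_{R\to\infty}\limsup_{h\to0}\ \rho\bigl\{(x,t)\in G:\ \ell_{k+1}(x,t,h)\ge Rh^{1/(1+\gamma)}\bigr\}=0 .
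\ee
The Kolmogorov limit by itself gives only $\ell_{k+1}=o(h^{1/2})$ when $b$ has rank $k$. The fractional part of the mass dimension improves this to the power $h^{1/(1+\gamma)}$, without a logarithmic loss.

(3) In the coordinate $\mathrm{sgn}(x)|x|^\alpha$, the model medium of Ref.~\cite{T05} is uniform. For $b>0$ it gives the equality case $D=1$, $d_1=2$ of Eq.~(\ref{law2}). This change of coordinate is smooth away from the origin, so it does not change the dimension of a Cantor medium there. For a process confined to a Cantor medium of dimension $\alpha<1$, the bound at those points is $d_1\le1+\alpha$, and Eq.~(\ref{Kol}) cannot hold with $b>0$.

\section{Extremal Fokker-Planck-Zaslavsky Equations}

Let us show that Eqs.~(\ref{law2}) and (\ref{trans}) cannot be improved. For $0\le\gamma\le1$, choose a periodic measure $\mu_\gamma$ on the line such that $\mu_\gamma(B(x,r))\asymp r^\gamma$ for $r\le1$, uniformly on its support. We use the counting measure of the integers for $\gamma=0$, a periodically repeated self-similar Cantor measure for $0<\gamma<1$, and the length for $\gamma=1$.

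The Krein-Feller operator
\[ \mathcal L_\gamma=\frac12\,\frac{\partial}{\partial\mu_\gamma}\frac{\partial}{\partial x} \]
generates a Markov process on the support of $\mu_\gamma$ that is symmetric with respect to $\mu_\gamma$ \cite{IM,FOT}. The same is true of its fractional powers $-(-\mathcal L_\gamma)^\theta$, $0<\theta\le1$. In the Appendix we check that, for $\theta(1+\gamma)>1$, the displacement $\Delta$ in time $h\le1$ satisfies
\be \label{one}
\E\,\Delta=0,\qquad \E|\Delta|\asymp h^{1/[\theta(1+\gamma)]},
\ee
uniformly in the starting point.

Suppose that $m\le n$ and
\be \label{adm}
2\ge d_1\ge\dots\ge d_m>1,\qquad \sum_{j=1}^m(d_j-1)\le D\le n .
\ee
Choose $\gamma_1,\dots,\gamma_n\in[0,1]$ with sum $D$ and with $\gamma_j\ge d_j-1$ for $j\le m$. The medium $\mu=\mu_{\gamma_1}\times\dots\times\mu_{\gamma_n}$ satisfies $\mu(B(x,r))\asymp r^D$ on its support. For a density $\varrho$ with respect to $\mu$, consider the equation
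\be \label{FPZ}
\frac{\partial\varrho}{\partial t}=-\sum_{j=1}^m\Bigl(-\frac12\,\frac{\partial}{\partial\mu_{\gamma_j}}\frac{\partial}{\partial x_j}\Bigr)^{d_j/(1+\gamma_j)}\varrho .
\ee
For $\gamma_j=1$, the $j$th term is a multiple of the Riesz derivative of order $d_j$, as in fractional kinetics \cite{Zas}. For $\gamma_j=d_j-1$, it is the Krein-Feller operator itself.

The coordinates of this process are independent and have zero drift, and the last $n-m$ of them do not move. Using the first $j-1$ coordinate axes in Eq.~(\ref{ell}), we get $\ell_j\le\sum_{i\ge j}\E|\Delta_i|$. Conversely, every plane of dimension $j-1$ has a unit normal $\xi$ in the span of the first $j$ axes. Independence and Jensen's inequality give
\[ \E|\xi\cdot\Delta|\ge\max_{i\le j}|\xi_i|\,\E|\Delta_i|\ge j^{-1/2}\min_{i\le j}\E|\Delta_i| . \]
By Eq.~(\ref{one}), $\ell_j\asymp h^{1/d_j}$ for $j\le m$, while $\ell_j=0$ for $j>m$. Together with Eq.~(\ref{law2}), this gives a complete description.

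\emph{Let $0\le D\le n$. Numbers $d_1\ge\dots\ge d_m>1$, $m\le n$, occur almost everywhere as the first $m$ walk dimensions of a process with finite drift, in some medium of mass dimension $D$, if and only if Eq.~(\ref{adm}) holds.}

The exponent in Eq.~(\ref{trans}) is attained by an ordinary Fokker-Planck equation with bounded coefficients. Let $0\le\gamma<1$, and let $\mathcal C$ be the support of $\mu_\gamma$. The Krein-Feller process of the measure $dx+\mu_\gamma$ is a Brownian motion that is sticky on $\mathcal C$. It is continuous, has no drift, and has diffusion coefficient $1$ outside $\mathcal C$ and $0$ on $\mathcal C$. By the Appendix, $\E|\Delta|\asymp h^{1/(1+\gamma)}$ for starting points in $\mathcal C$.

We add $k$ independent Brownian coordinates and take the product medium in $\R^{k+1}$, with a positive initial density. The set $G=\R^k\times\mathcal C\times[0,1)$ then has positive probability. On $G$, conditions (\ref{Kol}) and (\ref{low}) hold with $D=k+\gamma$, and the preceding computation gives $\ell_{k+1}\asymp h^{1/(1+\gamma)}$.

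\section{Conclusion}

The Chapman-Kolmogorov equation with finite drift already determines which short-time scalings are compatible with a given mass dimension. The answer is Eq.~(\ref{law2}), and Eq.~(\ref{FPZ}) realizes every allowed list of exponents greater than one. No smoothing of the medium is needed. For the ordinary Fokker-Planck equation, the integer part of the dimension limits the number of diffusive directions. When this number is reached, the fractional part limits the transverse motion through Eq.~(\ref{trans}).

The drift condition refers to the coordinates in which both the mass and the displacement are measured, and it cannot be dropped. Brownian motion on the Sierpinski gasket in its usual embedding has walk dimension greater than two, so its drift in these coordinates is not finite. Sharpness has been proved within the class of all media of a given dimension. A particular medium may impose further restrictions, which we have not determined.

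\section*{Appendix}

The exponent $1+\gamma$ for gap diffusions is known \cite{Fu,KNSW}. We derive it here for the first absolute moment, which is the form used in Sec.~7.

Let $\mu$ be a periodic measure on the line, and let $x$ satisfy $\mu(B(x,r))\asymp r^\gamma$ for $r\le1$, where $0\le\gamma\le1$. By periodicity, the lower bound holds for all $r>0$. Let $w_t$ be a Brownian motion started at $x$. Its local times $l_t(y)$ are normalized so that $|w_t-y|-l_t(y)$ is a martingale. The Krein-Feller process is the time change \cite{IM}
\[ U_h=w_{\tau_h},\qquad \tau_h=\inf\{t:A_t>h\},\qquad A_t=\int l_t(y)\,\mu(dy). \]
With $\mathrm{sgn}\,0=0$, put
\[ \Psi(y)=\int\bigl[\,|y-z|-|x-z|-(y-x)\,\mathrm{sgn}(x-z)\bigr]\mu(dz). \]
This function is convex and nonnegative, vanishes at $x$, and grows quadratically at infinity. It satisfies
\be \label{Psi}
\Psi(x+r)+\Psi(x-r)=2\int(r-|z-x|)_+\,\mu(dz).
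\ee
By Tanaka's formula, $\Psi(w_t)-A_t$ is a local martingale.

Let $\zeta_r$ be the exit time of $w$ from $B(x,r)$. Then $\E\Psi(w_{\min(\tau_h,\zeta_r)})\le h$ for all $r$. The quadratic growth gives $\E\tau_h<\infty$, so $U$ is a martingale, and Fatou's lemma gives $\E\Psi(U_h)\le h$.

Put $M(h)=\E|U_h-x|$. The points $x\pm M/2$ are the means of $\max(U_h,x)$ and $\min(U_h,x)$. Hence $\Psi(x\pm M/2)\le h$ by Jensen's inequality. Equation (\ref{Psi}) then gives $M\mu(B(x,M/4))\le4h$, and so
\[ M(h)\le Ch^{1/(1+\gamma)}\qquad\mbox{for all } h>0 . \]

For the lower bound, Eq.~(\ref{Psi}) gives $\E A_{\zeta_r}=\E\Psi(w_{\zeta_r})\le r\mu(B(x,r))$. If $h\le1$ and $r=ch^{1/(1+\gamma)}$ with $c$ small, then $\PP(\zeta_r\le\tau_h)\ge\PP(A_{\zeta_r}\le h)\ge1/2$. Optional stopping yields
\[ M(h)\ge\E|w_{\min(\tau_h,\zeta_r)}-x|\ge r/2 . \]

Finally, the fractional power of order $\theta<1$ corresponds to replacing $h$ by an independent $\theta$-stable subordinator $\Theta_h$, which has the law of $h^{1/\theta}\Theta_1$. The moment $\E\,\Theta_1^{1/(1+\gamma)}$ is finite when $\theta(1+\gamma)>1$. Since $M$ is nondecreasing,
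\[ \PP(\Theta_1\ge1)\,M(h^{1/\theta})\le\E M(\Theta_h)\le Ch^{1/[\theta(1+\gamma)]}\,\E\,\Theta_1^{1/(1+\gamma)} . \]
The mean displacement remains zero, and Eq.~(\ref{one}) follows.

\end{document}
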